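\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \R{{\mathbb R}}
\def \p{{\mathbb P}}
\def \vol{\operatorname{vol}}
\def \mult{\operatorname{mult}}
\def \ord{\operatorname{ord}}
\def \rk{\operatorname{rk}}

\begin{document}
\title{Canonical volumes in the fibres of rational fibrations on varieties with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the size of the fibres of rational fibrations on a complex projective manifold $X$ with $K_X=0$. Amerik and Campana (\cite{AC}, Th\'eor\`eme 2.1) proved that if $NS(X)\cong\Z$, then $X$ has the following property:

\medskip

$(\ast)$ {\it Every rational fibration $X\dashrightarrow B$ with $0<\dim B<\dim X$ has fibres of general type.}

\medskip

Equivalently, a subvariety of positive dimension which lies in a fibre and passes through a very general point has positive canonical volume. The condition of lying in a fibre cannot be dropped, since projective K3 surfaces are covered by elliptic curves.

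\medskip

How large must this volume be? For K3 surfaces with $NS=\Z H$, Ein and Lazarsfeld \cite{EL} showed that the least genus of a pencil has order $\sqrt{H^2}$. In higher dimension, Voisin \cite{Vo} and Bai \cite{Ba} studied fibrations in curves on very general hyperk\"ahler manifolds. Their lower bounds for the genus depend on the dimension and the second Betti number, and do not grow with the degree.

We give a polynomial lower bound which holds for every variety in the theorem of Amerik and Campana, every fibration, and every subvariety moving in the fibres. Let $\delta(X)$ be the least degree of a projective hypersurface birational to $X$, and let $\vol(Z)$ be the canonical volume of a desingularization of $Z$.

\medskip

{\bf Theorem 4.1} {\it For each $n\geq 2$ there is $c_n>0$ with the following property. Let $X$ be a projective manifold of dimension $n$ with $K_X=0$ and $NS(X)\cong\Z$, or more generally with $K_X\equiv 0$ and $(\ast)$. Let $X\dashrightarrow B$ be a rational fibration with $0<\dim B<n$. Then every subvariety $Z$ of positive dimension which lies in a fibre and passes through a very general point of $X$ satisfies}
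$$\vol(Z)\ \geq\ c_n\,\delta(X)^{\dim Z/(n-1)}.$$

Conversely, linear projections of a hypersurface model give fibrations whose fibres have any prescribed dimension $r<n$ and volume at most $\delta(X)^{r+1}$. So the least volume of an $r$-dimensional fibre and $\delta(X)$ are each bounded by a power of the other.

The theorem also applies to covering families which are not fibrations. For example, if $X$ is covered by curves of geometric genus $g$ with $2g-2<c_n\delta(X)^{1/(n-1)}$, then no nonconstant rational function is constant on all of them. Finally, when $NS(X)=\Z H$, the theorem implies that the volumes tend to infinity with $H^n$ (Corollary 4.4).

\medskip

For abelian varieties we obtain bounds in terms of the degree itself, again with no genericity assumption. Simple abelian varieties satisfy $(\ast)$, because their proper subvarieties are of general type.

\medskip

{\bf Theorem 5.1} {\it Let $X$ be a simple abelian variety of dimension $n$, and let $d(X)$ be the least value of $L^n$ for $L$ ample. For $Z$ as above,
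$\vol(Z)\geq c_n\,d(X)^{\dim Z/(n(n-1))}$.}

\medskip

For polarizations of type $(1,\dots,1,d)$ we find the exact order of growth.

\medskip

{\bf Theorem 5.2} {\it Let $X$ be an abelian variety of dimension $n$ with $NS(X)=\Z H$, where $H$ has type $(1,\dots,1,d)$. For $Z$ as above, $\vol(Z)\geq c_n\,d^{1-1/n}$. For each $0<r<n$ there is a fibration $X\dashrightarrow\p^{n-r}$ whose fibres have volume at most $C_n\,d^{1-1/n}$.}

\medskip

We do not obtain a bound polynomial in $H^n$ for every $X$ with $K_X=0$ and $NS(X)=\Z H$; see the question at the end of the paper.

\medskip

The proof of Theorem 4.1 enlarges a given fibration step by step until its fibre is $X$, keeping control of the vanishing orders of pluricanonical forms on the fibres. In Section 2 we show that the determinant of the pluricanonical direct images is not too positive compared with $-K_B$. The argument is a version of the classical Wronskian construction of Weierstrass points. In Section 3, Birkar's boundedness theorem \cite{Bi} then provides the larger fibration. These two sections make no assumption on the Picard number. (For boundedness in the complementary situation, where the fibres are themselves $K$-trivial, see \cite{EFGMS}.)

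In Section 4 we pass from fibres to their subvarieties. We use the idea of Nadel's product theorem \cite{Na}, the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL}, and Kawamata's subadjunction. Section 5 combines the comparison with discrepancies in \cite{AC} with zero estimates in the manner of Philippon \cite{Ph} and Nakamaye \cite{Nk}. The upper bound in Theorem 5.2 uses a base point of high multiplicity, as in \cite{EL}.

\bigskip

{\bf Notation and terminology:}

\smallskip

Varieties and subvarieties are irreducible and defined over $\mathbb C$. A {\it fibration} is a dominant rational map of projective varieties with irreducible general fibre. It is {\it nontrivial} if the base and the fibres have positive dimension. By its {\it fibre} we mean a smooth projective model of a very general fibre. {\it Very general} means generic over a countable algebraically closed field over which the data already chosen are defined.

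The letters $c$ and $C$ denote positive constants which depend only on $n=\dim X$ and may change from line to line. For divisor classes, $D\preceq D'$ means that $D'-D$ is pseudoeffective.

For $Z$ smooth and of general type, $\tau(Z)$ is the supremum of $\ord_z(s)/m$, where $z\in Z$ is very general and $0\neq s\in H^0(Z,mK_Z)$. This is a birational invariant, equal to $2g-2$ for a curve. Volumes of varieties of general type are bounded below in each dimension (\cite{HMX2}, Theorem 1.3). Together with a count of jets, this gives
\begin{equation}\label{tau}
c\ \leq\ \vol(Z)\ \leq\ \tau(Z)^{\dim Z}.
\end{equation}

For any projective variety $W$, the {\it adjoint volume} $a(W)$ is the infimum of $\vol(K_Y+N)$, where $Y$ is a smooth projective model of $W$ and $N\not\sim0$ is a base point free divisor with $K_Y+N$ big. Apply effective birationality (\cite{HMX2}, Theorem 1.3) to $(Y,\frac12S)$, with $S\in|2N|$ general. A bounded multiple of $K_Y+N$ then defines a birational map, and a general projection of its image gives
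\begin{equation}\label{delta}
\delta(W)\ \leq\ C\,a(W).
\end{equation}

\section{The determinant class of a fibration}

Let $X$ be a projective manifold, and consider a nontrivial fibration on $X$ whose fibre $F$ is of general type, of dimension $r$. A {\it model} of the fibration is a diagram of morphisms
$$X\stackrel{\pi}{\longleftarrow}Y\stackrel{f}{\longrightarrow}B$$
representing it, with $\pi$ birational and $Y$, $B$ smooth and projective. Put
$${\cal E}_m=f_*{\cal O}_Y(mK_{Y/B}),\qquad r_m=\rk{\cal E}_m,\qquad \lambda_m=\frac{c_1({\cal E}_m)}{m\,r_m}.$$
Let $h:Y^c\to B$ be the relative canonical model \cite{BCHM}, and let $K=K_{Y^c/B}$. Apply Grothendieck--Riemann--Roch to the $h$-ample divisor $mK$. As $m$ tends to infinity through sufficiently divisible integers, $\lambda_m$ converges in $N^1(B)_{\R}$ to
$$\lambda=\frac{h_*(K^{r+1})}{(r+1)\vol(F)}.$$

Call a smooth complete curve $T\subset B$ {\it admissible} if $Y_T=f^{-1}(T)$ is smooth and irreducible, and $Y^c_T=h^{-1}(T)$ has canonical singularities and is birational to $Y_T$ over $T$.

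\medskip

{\bf Lemma 2.1} {\it Let $T$ be admissible and let $\mathfrak d$ be a divisor on $T$. If $mK_{Y_T/T}-f^*\mathfrak d$ has a nonzero section, then $\deg\mathfrak d\leq m(r+1)\,\lambda\cdot T$.}

\medskip

{\it Proof:} By adjunction, $K$ restricts to $K_{Y_T^c/T}$. This restriction is nef, because it is relatively ample and the direct images of its multiples are nef \cite{Ka}. Push the section forward to $Y^c_T$ and intersect its divisor with $K^r$. This gives $\vol(F)\deg\mathfrak d\leq m\,K^{r+1}\cdot Y_T^c$.

\medskip

{\bf Lemma 2.2} {\it The model can be chosen so that:

1. no prime divisor of $X$ is mapped into a subset of codimension $\geq 2$ in $B$;

2. $\lambda\equiv\Delta+M$, where $M$ is nef, and $\Delta$ has simple normal crossing support and coefficients in $[0,1]$.}

\medskip

{\it Proof:} We use weak semistable reduction (\cite{AK}, Theorem 2.1, Propositions 4.4 and 5.1). It gives a birational morphism $Y_1\to X$ and an equidimensional morphism $Y_1\to B$ representing the fibration, with $B$ smooth. It also gives a finite cover $\rho:\tilde B\to B$, with $\tilde B$ smooth and branched over a simple normal crossing divisor $D$, such that the normalized base change $\tilde f:\tilde Y\to\tilde B$ is weakly semistable. In particular $\tilde Y$ has canonical Gorenstein singularities. Take for $Y$ a resolution of $Y_1$. Equidimensionality gives 1.

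The fibre has a good minimal model, so $\tilde{\cal E}_m=\tilde f_*{\cal O}(mK_{\tilde Y/\tilde B})$ is a nef vector bundle (\cite{Fu}, Theorem 1.6 and its proof). Let $R=K_{\tilde B/B}$ be the ramification divisor. There are inclusions
$$\tilde{\cal E}_m\ \subset\ \rho^*{\cal E}_m\ \subset\ \tilde{\cal E}_m(mR),$$
which are equalities at the generic point. The first is \cite{Vi}, Lemma 3.2. The second is the pull-back of pluricanonical forms.

Thus $\rho^*c_1({\cal E}_m)=c_1(\tilde{\cal E}_m)+\Gamma_m$, with $0\leq\Gamma_m\leq mr_mR\leq mr_m\rho^*D$. The push-forward of a nef class by $\rho$ is nef. Hence $\lambda_m\equiv\Delta_m+M_m$, with $0\leq\Delta_m\leq D$ and $M_m$ nef. Passing to a subsequence along which $\Delta_m$ converges gives 2.

\medskip

From now on we fix such a model and assume $K_X\equiv0$. Choose an ample divisor $H$ on $X$. For a divisor class $D$ on $B$, put $\deg D=f^*D\cdot(\pi^*H)^{n-1}$. This number is nonnegative when $D$ is pseudoeffective.

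\medskip

{\bf Proposition 2.3} {\it The number $\kappa=-\deg K_B$ is positive, and
$$\deg\lambda\leq(1+\tau(F))\,\kappa .$$
In particular, $K_B+\varepsilon\lambda$ is not pseudoeffective for $\varepsilon=1/(2+2\tau(F))$.}

\medskip

{\it Proof:} Degrees and slopes of sheaves on $X$ are taken with respect to $H$. Let ${\cal F}\subset T_X$ be the foliation defined by the fibration. Fix $m$. By Lemma 2.2.1, after removing a subset of codimension $\geq2$ from $X$, we may assume that $\pi$ is an isomorphism, that ${\cal F}$ is a subbundle, and that ${\cal E}_m$ is locally free along the image of $f$. On this open set $K_{Y/B}$ has degree $\kappa$. The map $T_X/{\cal F}\to f^*T_B$ is generically an isomorphism, so
$$\deg{\cal F}^*=\deg(T_X/{\cal F})\leq\kappa .$$

By Yau's theorem, $T_X$ is polystable of slope $0$. Hence every quotient of ${\cal F}^*$ has nonnegative degree, and $\mu_{\max}({\cal F}^*)\leq\kappa$.

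Suppose that $\deg{\cal F}^*=0$. Then ${\cal F}$ is a direct summand of $T_X$, parallel for the Ricci-flat metric. It is therefore a regular foliation with $c_1({\cal F})=0$, and its general leaf is a projective manifold with numerically trivial canonical class. This contradicts the assumption on $F$. So $\kappa>0$.

Now let $V=f^*{\cal E}_m$ and ${\cal L}={\cal O}(mK_{Y/B})$. The transition functions of $V$ are constant on the leaves. Consequently the evaluation $V\to{\cal L}$ lifts to an ${\cal O}$-linear map from $V$ to the bundle of $k$-jets of ${\cal L}$ along ${\cal F}$. Call its kernel $V^{k+1}$, and put $V^0=V$. Then
$$V^k/V^{k+1}\hookrightarrow{\cal L}\otimes {\rm Sym}^k{\cal F}^*,$$
so $V^k/V^{k+1}$ has slope at most $(m+k)\kappa$ whenever it is nonzero.

At a very general point $x$, the fibre of $V^k$ consists of the $m$-canonical forms on the fibre through $x$ which vanish to order at least $k$ at $x$. Thus $V^k=0$ for $k>m\tau(F)$. Adding degrees gives $\deg V\leq mr_m(1+\tau(F))\kappa$. Divide by $mr_m$ and let $m$ tend to infinity.

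\section{Enlarging a fibration on a K-trivial variety}

We shall prove the following statement, in which the Picard number is arbitrary.

\medskip

{\bf Theorem 3.1} {\it Let $X$ be a projective manifold with $K_X\equiv0$, and let $X\dashrightarrow B$ be a nontrivial fibration whose fibre $F$ is of general type. There is a fibration $B\dashrightarrow B'$, with $B'$ possibly a point, such that the fibre $W$ of $X\dashrightarrow B'$ is not of general type and}
$$a(W)\leq C\,\tau(F)^{\dim W-1}.$$

The induction step is the next lemma.

\medskip

{\bf Lemma 3.2} {\it Under the same assumptions, there is a fibration $B\dashrightarrow B'$ with $\dim B'<\dim B$ such that the fibre $W$ of $X\dashrightarrow B'$ satisfies:

1. if $W$ is of general type, then $\tau(W)\leq C\tau(F)$;

2. otherwise, $a(W)\leq C\tau(F)^{\dim W-1}$.}

\medskip

{\it Proof:} We keep the notation of Section 2 and write $\tau=\tau(F)$. By (\ref{tau}), $1+\tau\leq C\tau$.

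\medskip

{\it Construction of $B'$.} Choose a small ample $\R$-divisor $A_0$ such that $K_B+\varepsilon\lambda+A_0$ is not pseudoeffective. We have $\varepsilon\leq\frac12$, and $\varepsilon M+A_0$ is ample. So there is a boundary $\Theta\equiv\varepsilon\lambda+A_0$ with simple normal crossing support and coefficients at most $\frac12$. The pair $(B,\Theta)$ is $\frac12$-log canonical.

By \cite{BCHM}, Corollary 1.3.3, a $(K_B+\Theta)$-minimal model program ends with a Mori fibre space $B_1\to B'$. Let $G$ be its very general fibre, and $k=\dim G\geq1$. The pair $(G,\Theta_G)$ is $\frac12$-log canonical and $-(K_G+\Theta_G)$ is ample. Such varieties $G$ form a bounded family (\cite{Bi}, Theorem 1.1). Hence $G$ carries a very ample divisor $A$ with $A^k\leq C$.

Let $T\subset G$ be the intersection of $k-1$ general members of $|A|$. The map $B_1\dashrightarrow B$ is an open immersion outside a subset of codimension $\geq2$. The curve $T$ avoids this subset, so we may regard it as a curve in $B$. It is admissible, since smoothness and canonical singularities pass to general fibres and to general members of free linear systems. Using the genus formula for $T$, we get
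$$0\leq\Theta\cdot T<-K_G\cdot T\leq(k-1)A^k+2 .$$
Put $\sigma=(r+1)\lambda\cdot T$. Since $0\leq\varepsilon\lambda\cdot T\leq\Theta\cdot T$, we have $0\leq\sigma\leq C\tau$.

Choose the smooth model $W$ so that there is a morphism $w:W\to G$ which agrees with $f$ over the open set where $B_1\dashrightarrow B$ is an immersion. Put $N=w^*A$. General members of $|N|$ cut out smooth subschemes
$$W=W_0\supset W_1\supset\dots\supset W_{k-1}=Y_T\supset W_k .$$
They are irreducible, except for $W_k$, which is a disjoint union of $A^k$ fibres of $f$. We have $K_W|_{Y_T}=K_{Y_T/T}+f^*(K_G|_T)$ and $K_G\cdot T<0$. So Lemma 2.1 gives, for every divisor $\mathfrak d$ on $T$,
\begin{equation}\label{slope}
H^0(Y_T,\,mK_W-f^*\mathfrak d)\neq0\quad\Longrightarrow\quad\deg\mathfrak d\leq m\sigma .
\end{equation}

\medskip

{\it Proof of 1.} Let $x\in W$ be very general. Choose the $W_i$ through $x$, and let $F$ be the component of $W_k$ containing $x$. Let $0\neq s\in H^0(W,mK_W)$.

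Divide $s$ by the largest possible power, say the $u_1$-th, of the equation of $W_1$, and restrict the quotient to $W_1$. Continue in the same way along $W_2,\dots,W_{k-1},F$. This produces integers $u_1,\dots,u_k\geq0$ and a nonzero section $s'\in H^0(F,mK_F)$ such that
$$\ord_xs\leq u_1+\dots+u_k+\ord_xs'.$$
Apply (\ref{slope}) to $\mathfrak d=(u_1+\dots+u_{k-1})A|_T+u_k\,w(x)$. It gives $u_1+\dots+u_k\leq m\sigma$. Hence $\tau(W)\leq\sigma+\tau\leq C\tau$.

\medskip

{\it Proof of 2.} The divisor $K_W$ is pseudoeffective, being the restriction of the canonical class of a smooth model of $X$ to a very general fibre. It is also big over $G$, so $K_W+tN$ is big for large $t$. By convexity, $K_W+N$ is big. For the same reason $K_W-\eta N$ is not pseudoeffective for any $\eta>0$, since otherwise $K_W$ would be big.

Thus $m(K_W+N)-uN$ has no nonzero section on $W$ when $u>m$. If it has a nonzero section on $W_i$, where $1\leq i\leq k-1$, we can restrict this section to the preimage of a general complete intersection curve in $w(W_i)$. Then (\ref{slope}) gives $u\leq m(1+\sigma)$.

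Filter the sections on each $W_i$ by their order of vanishing along $W_{i+1}$. As $N$ is free, we obtain
$$h^0(W,m(K_W+N))\leq(m+1)\bigl(m(1+\sigma)+1\bigr)^{k-1}A^k\,h^0(F,mK_F).$$
By (\ref{tau}), it follows that $\vol(K_W+N)\leq C\tau^{k-1}\vol(F)\leq C\tau^{k+r-1}$.

\medskip

{\it Proof of Theorem 3.1:} Apply Lemma 3.2 repeatedly, as long as the new fibre is of general type. The dimension of the base drops at each step, and $X$ is not of general type, so the process stops after fewer than $n$ steps. Use part 1 of the lemma at the intermediate steps and part 2 at the last.

\section{Subvarieties of the fibres}

In this section $K_X\equiv0$ and $X$ satisfies $(\ast)$. In Theorem 3.1 the base $B'$ must then be a point. So the fibre $F$ of every nontrivial fibration satisfies
\begin{equation}\label{main}
\tau(F)\ \geq\ c\,a(X)^{1/(n-1)}.
\end{equation}
By (\ref{delta}), the following statement contains the one announced in the introduction.

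\medskip

{\bf Theorem 4.1} {\it Let $Z\subset X$ be a subvariety of positive dimension which lies in a fibre of a nontrivial fibration and passes through a very general point. Then $\vol(Z)\geq c\,a(X)^{\dim Z/(n-1)}$.}

\medskip

We need two lemmas. The first produces a fibration from the deformations of $Z$.

\medskip

{\bf Lemma 4.2} {\it For $Z$ as in the theorem, there is a nontrivial fibration on $X$ whose fibre $F'$ satisfies $\tau(F')\leq n\,\tau(Z)$.}

\medskip

{\it Proof:} Spread out a desingularization of $Z$ and cut down the parameter space. We obtain a smooth projective family $p:{\cal Z}\to S$, with $S$ smooth, and a dominant generically finite morphism $e:{\cal Z}\to X$. The members $Z_s$ are connected and contracted by the given fibration, and $\tau(Z_s)=\tau(Z)$ for very general $s$.

Choose a dense open set $X^\circ\subset X$ over which $e$ is finite and \'etale. Locally on $X^\circ$, the family defines finitely many regular foliations. Their iterated brackets generate an algebraic foliation ${\cal G}$, which we may assume regular on $X^\circ$. It is nonzero and tangent to the given fibration.

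Let $x\in X^\circ$ be very general and $V_0=\{x\}$. Suppose that an irreducible closed subset $V_i\subset X^\circ$ containing $x$ has been defined. Each component $\tilde V_i$ of $e^{-1}(V_i)$ maps onto $V_i$. If, for one of them, the closure of $e(p^{-1}p(\tilde V_i))\cap X^\circ$ in $X^\circ$ is larger than $V_i$, call this closure $V_{i+1}$.

The process stops at some $V=V_l$, with $l\leq n$. Each $V_i$ is tangent to ${\cal G}$. Conversely, $V$ is invariant under all the local foliations, hence under ${\cal G}$. So $V$ is the leaf of ${\cal G}$ through $x$, and in particular it is smooth. Since the very general leaf is algebraic, ${\cal G}$ comes from a nontrivial fibration. Its fibre $F'$ is a smooth compactification of $V$.

Let $0\neq\omega\in H^0(F',mK_{F'})$, and let $\mu_i$ be its order of vanishing at a general point of $V_i$. Then $\mu_l=0$, so it suffices to show that $\mu_i-\mu_{i+1}\leq m\tau(Z)$.

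Take $z\in\tilde V_i$ very general and put $s=p(z)$. As $\tilde V_i$ contains a point over $x$, the point $z$ is very general in ${\cal Z}$. Near $z$, the manifold $e^{-1}(V)$ has the form $p^{-1}(S')$ for a smooth germ $(S',s)\subset S$. The form $\omega$ pulls back to a holomorphic pluricanonical form on the whole of $p^{-1}(S')$. This pull-back vanishes to order $\mu_i$ at $z$, and to order $\mu_{i+1}$ along $Z_s$.

Expand it in coordinates on $S'$. The coefficients of the monomials of degree $\mu_{i+1}$ are sections of $mK_{Z_s}$. They are not all zero, and they vanish at $z$ to order at least $\mu_i-\mu_{i+1}$. This is the required inequality.

\medskip

{\bf Lemma 4.3} {\it Let $Z$ be of general type, of dimension $j\leq n$. Suppose that $\tau(Z')\geq t>0$ for every subvariety $Z'\subset Z$ of positive dimension through a very general point, including $Z$ itself. Then $\vol(Z)\geq c\,t^j$.}

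\medskip

{\it Proof:} We use induction on $j$. By (\ref{tau}) we may assume $t\geq1$. Replace $Z$ by its canonical model, so that $K=K_Z$ is ample.

Since $\tau(Z)\geq t$, there are integers $m$ and $\ell\geq mt/(2j)$ such that $mK$ is Cartier and has a section vanishing to order $>j\ell$ at a general point. Spread these sections out over a small affine open set $U\subset Z_{\rm reg}$ with \'etale coordinates. We get a nonzero section $s$ of $p_1^*(mK)$ on $Z\times U$, with multiplicity $>j\ell$ along the diagonal.

For $0\leq i\leq j$, let $\Sigma_i\subset Z_{\rm reg}\times U$ be the locus where $\mult s>i\ell$. Choose components ${\cal V}_i$ of $\Sigma_i$, containing the diagonal, with ${\cal V}_0\supset\dots\supset{\cal V}_j$. Their dimensions lie between $j$ and $2j-1$, so ${\cal V}_i={\cal V}_{i+1}={\cal V}$ for some $i$.

The derivatives of $s$ of order $\leq i\ell$ in the directions of $U$ are again sections of $p_1^*(mK)$. They vanish to order $>\ell$ along ${\cal V}$. We claim that ${\cal V}$ is a component of their common zero locus in $Z_{\rm reg}\times U$. Indeed, a strictly larger irreducible ${\cal V}'$ has $\mult_{{\cal V}'}s\leq i\ell$, and it dominates $Z$. At a general point of ${\cal V}'$, the multiplicity of $s$ can therefore be computed on the slice $\{z\}\times U$ (\cite{EKL}, Section 2). So one of our derivatives is nonzero there.

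Restrict to $Z\times\{x\}$, with $x$ very general. We obtain a linear subsystem of $|mK|$ and a component $V\ni x$ of its base locus, of codimension $b\geq1$, along which all members have multiplicity $>\ell$. B\'ezout's inequality gives $\ell^b(mK)^{j-b}\cdot V\leq(mK)^j$. Therefore
\begin{equation}\label{bezout}
\vol(Z)\ \geq\ \Bigl(\frac t{2j}\Bigr)^bK^{j-b}\cdot V .
\end{equation}
If $V$ is a point, we are done.

Otherwise, the log canonical threshold of the linear system at the generic point of $V$ is at most $b/\ell$. So there is an effective $\Q$-divisor $\Gamma\sim_{\Q}\gamma K$, with $\gamma\leq bm/\ell\leq2j^2$, such that $(Z,\Gamma)$ is log canonical at that generic point and has $V$ as a log canonical centre.

We now use Kawamata's subadjunction, after tie-breaking (\cite{Ko2}, Sections 8.6 and 8.7). It says that for any ample $\Q$-divisor $A$, the restriction of $K+\Gamma+A$ to the normalization $V^\nu$ is $\Q$-linearly equivalent to $K_{V^\nu}$ plus an effective divisor. Taking $A=K$, we find
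$$\vol(V)\leq(2+2j^2)^{j-b}\,K^{j-b}\cdot V .$$
A very general point of $V$ is very general in $Z$, so $\vol(V)\geq c\,t^{j-b}$ by induction. Together with (\ref{bezout}), this proves the lemma.

\medskip

{\it Proof of Theorem 4.1:} Lemma 4.2 applies to every subvariety $Z'\subset Z$ of positive dimension through a very general point of $Z$. By (\ref{main}), it gives $\tau(Z')\geq c\,a(X)^{1/(n-1)}$. Now apply Lemma 4.3.

\medskip

{\bf Corollary 4.4} {\it Suppose that $K_X=0$ and $NS(X)=\Z H$, with $H$ ample. If some $Z$ as in Theorem 4.1 has $\vol(Z)\leq v$, then $H^n$ is bounded in terms of $n$ and $v$.}

\medskip

{\it Proof:} The number $\delta(X)$ is bounded. So $X$ is birational to a member $X'$ of one of finitely many smooth projective families with irreducible base, each equipped with a relatively very ample divisor $A$. For rational $t>0$, the number $\vol(K_{X'}+tA)$ is constant in each family (\cite{HMX1}, Theorem 1.8).

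Let $L$ be the transform on $X$ of a general member of $|A|$; it is a positive multiple of $H$. On a common resolution $\pi:Y\to X$, all $\pi$-exceptional divisors have positive coefficient in $K_Y$. For small $t$, the divisor $K_Y+tA$ is therefore equivalent to $t\pi^*L$ plus an effective exceptional divisor. Hence $L^n=\lim_{t\to0}t^{-n}\vol(K_{X'}+tA)$, which takes only finitely many values.

\medskip

{\bf Remark:} For $\dim Z=n-1$, Theorem 4.1 is optimal up to the constant, for every $X$. Choose $(Y,N)$ with $\vol(K_Y+N)\leq2a(X)$, and a bounded $m$ such that $|m(K_Y+N)|$ is birational. Resolve a general pencil in its moving part, obtaining $Y'\to\p^1$ with fibre $F$. By \cite{Ka}, we have $h^0(q(K_{Y'}+3F))\geq(q+1)h^0(F,qK_F)$ for all $q\geq1$. Hence
$$n\vol(F)\leq\vol(K_{Y'}+3F)\leq 2(1+3m)^n\,a(X).$$

\section{Fibrations on abelian varieties}

Let $X$ be a simple abelian variety of dimension $n\geq2$. Every nonzero effective divisor on $X$ is ample. We keep the assumptions on $Z$ from Theorem 4.1, and prove the two remaining results.

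\medskip

{\bf Theorem 5.1} {\it We have $a(X)\geq c\,d(X)^{1/n}$, and consequently $\vol(Z)\geq c\,d(X)^{\dim Z/(n(n-1))}$.}

\medskip

{\bf Theorem 5.2} {\it Suppose that $NS(X)=\Z H$, with $H$ of type $(1,\dots,1,d)$. Then $\vol(Z)\geq c\,d^{1-1/n}$. For each $0<r<n$ there is a fibration $X\dashrightarrow\p^{n-r}$ with fibre of volume at most $C\,d^{1-1/n}$.}

\medskip

We begin with two lemmas on singular divisors. Fix a very ample divisor $A$ and a nonzero effective divisor $D$. Let $\sigma\geq0$ be rational, and let $m>0$ be an integer with $m\sigma\in\Z$. Denote by $\mathfrak b=\mathfrak b_{m,\sigma}$ the ideal generated by the derivatives of order $\leq m\sigma$ of the local equations of $mD$. Its order at a point $x$ is $m\cdot\max(0,\mult_xD-\sigma)$, so its zero set is
$$\Sigma_\sigma=\{x:\ \mult_xD>\sigma\}.$$
Put $M_m=mD+(n+1)A$.

\medskip

{\bf Lemma 5.3} {\it The sheaf $\mathfrak b(M_m)$ is globally generated. If $\pi:Y\to X$ is birational with $Y$ smooth, and $E$ is an exceptional prime divisor with coefficient $e$ in $K_Y$, then}
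$$\ord_ED-\tfrac1m\ord_E\mathfrak b\ \leq\ 2\sigma e .$$

{\it Proof:} The sheaf $\mathfrak b(mD)$ is a quotient of the sheaf of differential operators of order $\leq m\sigma$ on ${\cal O}(mD)$. The latter is an iterated extension of trivial bundles. Its twist by $(n+1)A$ is therefore $0$-regular, hence globally generated.

By Cramer's rule, a vector field on $X$ lifts to $Y$ with a pole of order at most $e$ along $E$. So each differentiation lowers $\ord_E$ by at most $e+1\leq2e$.

\medskip

{\bf Lemma 5.4} {\it Let $\eta>0$ be rational, and let $V'$ be a subvariety with $\mult_{V'}D>n\eta$. Then:

1. there is a subvariety $V\supset V'$, of codimension $b\geq1$, with $\eta^bD^{n-b}\cdot V\leq D^n$;

2. $\eta^n\leq D^n$.

In particular, $\mult_xD\leq n(D^n)^{1/n}$ for all $x\in X$.}

\medskip

{\it Proof:} Choose a decreasing chain of components of $\Sigma_0\supset\Sigma_\eta\supset\dots\supset\Sigma_{n\eta}$, all containing $V'$. Two consecutive ones coincide. So some $V\supset V'$ is a component of both $\Sigma=\Sigma_{i\eta}$ and $\Sigma_{(i+1)\eta}$. The sections of $\mathfrak b_{m,i\eta}(M_m)$ cut out $\Sigma$ and vanish to order at least $m\eta$ at every point of $V$. B\'ezout's inequality gives $(m\eta)^bM_m^{n-b}\cdot V\leq M_m^n$. Letting $m\to\infty$ proves 1.

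Now translate the divisors of these sections by $-z$, for $z\in V$. We get an irreducible family of divisors numerically equivalent to $M_m$, all of multiplicity at least $m\eta$ at $0$. Their common locus is $\{y:V+y\subset\Sigma\}$. A component of this locus through $0$ stabilizes $V$, because $V$ is a component of $\Sigma$. As $X$ is simple, such a component is a point. Hence $n$ general divisors of the family have an isolated intersection at $0$, and $(m\eta)^n\leq M_m^n$. This proves 2.

\medskip

For $\sigma>n(D^n)^{1/n}$ the ideal $\mathfrak b$ is trivial. So the two lemmas give, for $E$ and $e$ as in Lemma 5.3,
\begin{equation}\label{threshold}
\ord_ED\ \leq\ 2n(D^n)^{1/n}\,e .
\end{equation}

\medskip

{\it Proof of Theorem 5.1:} Let $(Y,N)$ be as in the definition of $a(X)$. The birational map $\pi:Y\to X$ is a morphism. Let $D$ be the image of a general member of $|N|$, and put $\theta=2n(D^n)^{1/n}\geq2$. By (\ref{threshold}), $\pi^*D\preceq N+\theta K_Y$. Hence
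$$K_Y+N\ \succeq\ \theta^{-1}\pi^*D+\tfrac12N .$$
Both terms on the right are nef, and $(\pi^*D)^{n-1}\cdot N=D^n$. Therefore
$$\vol(K_Y+N)\geq\tfrac n2\,\theta^{1-n}D^n\geq c\,(D^n)^{1/n}\geq c\,d(X)^{1/n}.$$
The bound for $\vol(Z)$ follows from Theorem 4.1.

\medskip

{\it Proof of Theorem 5.2:} We have $H^n=n!\,d$, and the integral cohomology class $H^{n-1}/(n-1)!$ is indivisible. By the hard Lefschetz theorem and $NS(X)=\Z H$, every curve class is a multiple of this class. Applying this to $V\cdot H^{\dim V-1}$, we get
\begin{equation}\label{degree}
H^{\dim V}\cdot V\ \geq\ H^n/(n-1)!\qquad\mbox{for every subvariety $V$ with $\dim V>0$.}
\end{equation}
Let $D\equiv qH$ be effective. If $D$ had multiplicity $>n!\,q$ along a curve, Lemma 5.4.1 would apply with some $\eta>(n-1)!\,q$ and contradict (\ref{degree}). Thus
\begin{equation}\label{finite}
\Sigma_{n!q}\ \mbox{ is a finite set.}
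\end{equation}
From now on we take $A=3H$ and $\mathfrak b=\mathfrak b_{m,n!q}$.

\medskip

{\it The lower bound.} Let $D\equiv qH$ be the transform on $X$ of a general hyperplane section of the base $B$. Choose $\pi:Y\to X$ resolving both the fibration and $\mathfrak b$, and write $\mathfrak b\,{\cal O}_Y={\cal O}_Y(-E_{\mathfrak b})$. By Lemma 5.3, the divisor $P_m=\frac1m(\pi^*M_m-E_{\mathfrak b})$ is nef.

Let $\tilde Z$ be a resolution of the strict transform of $Z$, and $j=\dim Z$. As $Z$ moves in a covering family, $K_Y|_{\tilde Z}\preceq K_{\tilde Z}$. As $Z$ is contracted to a very general point of $B$, the only components of $\pi^*D$ which meet its strict transform are exceptional. So (\ref{threshold}) and Lemma 5.3 give
$$\pi^*H|_{\tilde Z}\preceq 2n(H^n)^{1/n}K_{\tilde Z},\qquad
P_m|_{\tilde Z}\preceq\bigl(2\,n!\,q+O(1/m)\bigr)K_{\tilde Z}.$$
For large $m$, the class $2K_{\tilde Z}$ therefore dominates the sum of the two nef classes
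$$\alpha=\frac{\pi^*H|_{\tilde Z}}{2n(H^n)^{1/n}},\qquad\beta=\frac{P_m|_{\tilde Z}}{3\,n!\,q}.$$
By (\ref{finite}), $E_{\mathfrak b}$ lies over finitely many points, so $E_{\mathfrak b}\cdot\pi^*H=0$. It follows that $P_m^{j-1}\cdot\pi^*H\cdot\tilde Z\geq q^{j-1}H^j\cdot Z$. Using (\ref{degree}), we conclude that
$$2^j\vol(Z)\ \geq\ \alpha\cdot\beta^{j-1}\ \geq\ c\,\frac{H^j\cdot Z}{(H^n)^{1/n}}\ \geq\ c\,d^{1-1/n}.$$

\medskip

{\it The upper bound.} Put $\mu=(H^n)^{1/n}$. For any $\mu'<\mu$, a count of jets gives an effective $D\equiv qH$ with $\mult_0D\geq q\mu'$. By (\ref{finite}), the sections of $\mathfrak b(M_m)$ have a finite base locus. They vanish at $0$ to order at least $mq(\mu'-n!)$. Letting $m\to\infty$ and $\mu'\to\mu$, we see that the Seshadri constant of $H$ at $0$ is at least $\mu-n!$.

Put $k=\lfloor\mu\rfloor-n!-n$. If $k\leq0$, then $d$ is bounded, and a general linear subsystem of $|3H|$ of dimension $n-r$ gives the required fibration.

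Suppose that $k>0$. Let $\pi:Y\to X$ be the blow-up of $0$, with exceptional divisor $E$, and put $N=\pi^*H-kE$. Both $N$ and $N-K_Y=\pi^*H-(k+n-1)E$ are ample, and
$$N^n=\mu^n-k^n\leq C\,d^{1-1/n}.$$
By Koll\'ar's effective base point free theorem \cite{Ko1}, $|\ell N|$ is free for some $\ell$ depending only on $n$. A general subsystem of dimension $b=n-r$ defines a fibration onto $\p^b$. Its fibre $F$ is a smooth connected complete intersection of $b$ members of $|\ell N|$. Since $K_F=(K_Y+b\ell N)|_F\preceq(b\ell+1)N|_F$, we get
$$\vol(F)\leq(b\ell+1)^r\ell^bN^n\leq C\,d^{1-1/n}.$$
This finishes the proof.

\medskip

The bound in Corollary 4.4 is not effective, and Theorem 5.2 determines the order of growth for one polarization type only. We leave the general case open:

\medskip

{\bf Question:} {\it If $K_X=0$ and $NS(X)=\Z H$, does the fibre $F$ of every nontrivial fibration satisfy $\vol(F)\geq c_n(H^n)^{1-1/n}$?}

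\medskip

By Theorem 5.2, no larger exponent is possible.

\end{document}
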